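# The chromatic number of the Kneser graph on $\{d,d+1\}$-flags, for all but finitely many parameters

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $d\ge2$, $n=2d+1$ and $V=\mathbb F_q^n$, and write $[k]=(q^k-1)/(q-1)$. Dimensions are vector space dimensions, so points, lines and planes have dimension 1, 2 and 3. A *flag* is a pair $(A,B)$ of subspaces with $A\subset B$, $\dim A=d$ and $\dim B=d+1$. The Kneser graph $\Gamma=qK_{2d+1;\{d,d+1\}}$ has the flags as vertices. Two flags $(A,B)$ and $(A',B')$ are adjacent if $A\cap B'=A'\cap B=0$.

**Previous results.** The equality
$$\chi(\Gamma)=[d+2]-q \tag{$*$}$$
is known in the following cases.

* D'haeseleer, Metsch and Werner [5] proved it for $d=2$ and $q>160\cdot36^5\approx 10^{10}$, using work of Blokhuis and Brouwer [1].
* In [6] they proved it for $d=3$ and $q>3\cdot7^{15}\cdot2^{56}$.
* In [6] they also conjectured that a maximal independent set containing no pencil (defined in Section 2) has size at most $\rho(d)q^{d^2+d-2}$. From this they deduced $(*)$ for $d\ge3$, provided $q>3\cdot112^{2^{d+1}-1}2^{-d-1}$ and $q$ is large in terms of $\rho(d)$. Heering [9] proved the conjecture in 2026.

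So the best known result needs $q$ to be at least doubly exponential in $d$. We replace this condition by $q\ge16$, and in high dimension we remove it altogether.

**Theorem 1.**

(a) The equality $(*)$ holds for all $d\ge2$ and all prime powers $q\ge16$.

(b) There is an absolute constant $d_0$ such that $(*)$ holds for all $d\ge d_0$ and all prime powers $q$.

Thus $(*)$ holds for all but finitely many pairs $(d,q)$. In particular $\chi(qK_{5;\{2,3\}})=q^3+q^2+1$ for $q\ge16$. We do not compute $d_0$, and we do not settle the pairs with $q\le13$ and $d<d_0$.

The description of optimal colourings in [5, 6] also extends to $q\ge16$, and we determine exactly which sets of base points occur.

**Theorem 2.** Let $q\ge16$, and let $[d+2]-q$ independent sets cover $\Gamma$. Up to duality, there are a $(d+2)$-space $S$ and a set $W$ of $q$ points of $S$ with the following property. The sets can be labelled $\mathcal F_Q$ by the points $Q$ of $S\setminus W$ so that $Q\subset B$ for all $(A,B)\in\mathcal F_Q$. Conversely, for every $q$, every such pair $(S,W)$ arises from a cover of this form.

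One ingredient shows that, for $q\ge16$, one can take $\rho(d)=9$ for every $d$.

**Theorem 3.** Let $q\ge16$, and let $\mathcal F$ be an independent set with $|\mathcal F|>7.8\,q^{d^2-2}[d+1]$. Then some point lies in all $(d+1)$-spaces of $\mathcal F$, or some hyperplane contains all $d$-spaces of $\mathcal F$.

The proof of Theorem 1 has three stages. First, every large colour class is associated with a point or a hyperplane. Second, up to duality, the resulting points meet almost all $d$-spaces, and therefore nearly fill a $(d+2)$-space. Third, a count near that subspace gives the exact value.

## 2. Preliminaries

Put
$$m=[d+2],\quad r=[d+1],\quad u=q^{d^2-1},\quad N=\tbinom nd_q,\quad s=\tbinom{2d-1}{d-1}_q,\quad \kappa=\prod_{i\ge1}(1-q^{-i})^{-1}.$$
There are $Nr$ flags, and $m=qr+1$. A $k$-space in an $l$-space has $q^{k(l-k)}$ complements, and $q^{k(l-k)}\le\binom lk_q\le\kappa q^{k(l-k)}$. Also $1/\kappa\ge1-1/(q-1)$. So for $q\ge16$,
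$$\kappa\le\tfrac{15}{14},\qquad q(\kappa-1)\le\tfrac87,\qquad m\le\tfrac{16}{15}q^{d+1}.$$

If $P$ is a point of a $(d+2)$-space $S$, then exactly $u$ of the $d$-spaces $A$ satisfy $A\cap S=P$. A proportion $q^{-d-1}$ of these contain any given point outside $S$. We have $mu\le N\le\kappa q^{d+1}u$.

### Pencils

Relative to a point $P$, a flag $(A,B)$ is

* *in the pencil* of $P$ if $P\subset A$;
* *special* if $P\subset B$ and $P\not\subset A$;
* *stray* if $P\not\subset B$.

Dually, relative to a hyperplane $H$, a flag is in the pencil if $B\subset H$, special if $A\subset H$ and $B\not\subset H$, and stray if $A\not\subset H$. A *centre* of an independent set is a point or hyperplane relative to which it has no stray flags.

**Lemma 4.** A family of $(d+1)$-spaces through $P$, no two of which meet exactly in $P$, has at most $s$ members. The $(d+1)$-spaces of the special flags of an independent set form such a family. Hence an independent set has at most $q^ds\le\kappa qu$ special flags relative to any point or hyperplane.

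*Proof.* The space $V/P$ has a spread of $q^d+1$ subspaces of dimension $d$. Each image of this spread under $GL(V/P)$ contains at most one member of the family. Averaging gives the bound $\binom{2d}d_q/(q^d+1)=s$. Two special flags with $B\cap B'=P$ are adjacent, and each $B\supset P$ lies in $q^d$ special flags. ∎

### The upper bound

We prove the converse part of Theorem 2, which gives $\chi(\Gamma)\le m-q$. The construction is that of [5, 6]; we show that it works for every $W$.

Let $L$ be a line of $S$ containing $k_L\ge1$ points of $W$. Let $L$ give weight $1/(q+1-k_L)\le k_L/q$ to each of its other points. Each such line gives out weight 1, and each point of $S\setminus W$ receives at most $|W|/q=1$. By Hall's theorem, we can choose distinct points $Q_L\in L\setminus W$ on these lines.

For $Q\in S\setminus W$, let $\mathcal F_Q$ be the pencil of $Q$, together with all flags with $L\subset B$ if $Q=Q_L$. This set is independent: all its $(d+1)$-spaces contain $Q$, and $L\subset B\cap B'$ forces $A\cap B'\ne0$.

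Now take any flag $(A,B)$. We have $A\cap S\neq0$ and $\dim(B\cap S)\ge2$. So either $A$ contains a point of $S\setminus W$, or $B$ contains a line of $S$ that meets $W$. Hence the sets $\mathcal F_Q$ cover $\Gamma$.

### Quoted results

The eigenvalues in (F1) and (F2) come from the Grassmann scheme; see [8, Chapter 9]. Norms and inner products of functions use the uniform probability measure.

**(F1)** The incidence graph of $d$-spaces and $(d+1)$-spaces has degree $r$ and second eigenvalue $\sqrt q\,[d]$. So, for a uniform flag,
$$|\operatorname{Cov}(f(A),g(B))|\le\sqrt{\operatorname{Var}f\cdot\operatorname{Var}g\,/q}.$$

**(F2)** Join two $(d+1)$-spaces when their intersection is a point. This $q$-Kneser graph has degree $q^{d^2}r$ and least eigenvalue $-q^{d(d-1)}[d]$. So a vertex set inducing a subgraph of average degree $\Delta$ has size at most
$$\tbinom{2d}{d-1}_q+\frac{N\Delta}{q^{d(d-1)}[n]}\le\kappa(u+\Delta).$$

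**(F3)** (Brouwer [3]; see also [4, Algorithm 1].) Consider functions on the maximal chains of subspaces of $V$, and let $\mathsf T$ be the operator that averages over opposite chains. On the $GL(V)$-isotypic component indexed by a partition $\lambda$ of $n$, the operator $\mathsf T^2$ is the scalar $q^{c(\lambda)-\binom n2}$. Here $c(\lambda)$ is the sum of the contents of the boxes of $\lambda$.

Hence $\mathsf T$ has norm $q^{-n/2}$ on the component $(n-1,1)$, and norm at most $q^{-2d}$ on every other nonconstant component. Note that a uniform pair of opposite chains yields a uniform edge of $\Gamma$, and also a uniform complementary pair $(A,B')$.

**(F4)** (Hilton–Milner theorem for vector spaces [2].) Let $q\ge3$. A family of pairwise intersecting $d$-spaces of $V$ with no common point has size at most $\binom{2d}{d-1}_q-q^{d(d-1)}[d]+q^d$. This is at most $\binom{2d}{d-1}_q-u$.

## 3. Proof of Theorem 3

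Let $\mathcal F$ be independent with no centre. We must show $|\mathcal F|\le7.8\,ru/q$, and we may assume that $\mathcal F$ is maximal. As in [1, 9], we sort subspaces by the number of flags of $\mathcal F$ in which they occur.

For a $(d+1)$-space $B$, let $U_B$ be the span of the points $B\cap B'$, taken over all $(A',B')\in\mathcal F$ with $A'\cap B=0$. By maximality, a flag $(A,B)$ lies in $\mathcal F$ if and only if $U_B\subseteq A$. So $B$ occurs in $[d+1-\dim U_B]$ flags of $\mathcal F$. The dual statement holds for $d$-spaces.

Call a subspace *red* if it occurs in $[d+1]$ flags of $\mathcal F$, and *yellow* if it occurs in $[d]$. Every other subspace occurs in at most $[d-1]$.

**Red spaces.** A red $d$-space meets every $(d+1)$-space occurring in $\mathcal F$. Two red $d$-spaces therefore intersect, since otherwise one would extend to a complement of the other.

Suppose that all red $d$-spaces contain a point $P$. Choose $(A',B')\in\mathcal F$ with $P\not\subset B'$. Exactly $u$ of the $d$-spaces through $P$ miss $B'$, so at most $\binom{2d}{d-1}_q-u$ are red. If there is no such $P$, the same bound follows from (F4). Hence at most $(\kappa-1)ru\le\frac87ru/q$ flags have a red $d$-space. The dual bound holds for red $(d+1)$-spaces.

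**Yellow spaces.** Let $\mathcal Y$ be the set of yellow $(d+1)$-spaces. For $B\in\mathcal Y$, the subspace $U_B$ is a point. If $B,B'\in\mathcal Y$ meet in a point, then this point is $U_B$ or $U_{B'}$. Otherwise we could choose $(A,B),(A',B')\in\mathcal F$ with $A$ and $A'$ both avoiding it, and these flags would be adjacent.

Fix a point $P$. By the preceding observation and Lemma 4, at most $s$ spaces $B\in\mathcal Y$ have $P\subset B$ and $U_B\ne P$.

Next choose $(A',B')\in\mathcal F$ with $P\not\subset B'$. By the definition of $U_B$, every $B$ with $U_B=P$ meets $A'$. So there are at most $\binom{2d}d_q-q^{d^2}\le(\kappa-1)qu$ such $B$.

In the graph of (F2), count separately the edges inside $\mathcal Y$ with $U_B=U_{B'}$ and those with $U_B\ne U_{B'}$. The average degree is at most
$$(\kappa-1)qu+2s\le\left(\tfrac87+\tfrac{2\kappa}q\right)u\le1.28u.$$
Thus $|\mathcal Y|\le2.45u$, and at most $2.45\,ru/q$ flags of $\mathcal F$ have a yellow $(d+1)$-space. The dual bound holds for yellow $d$-spaces.

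**The other flags.** Let $\mathcal F_0$ consist of the remaining flags of $\mathcal F$. Let $f(A)$ and $g(B)$ count the flags of $\mathcal F_0$ containing $A$ and $B$, respectively. Both functions have mean $\mu=|\mathcal F_0|/N$ and squared norm at most $[d-1]\mu$.

By independence, at most half of the ordered pairs $((A,B),(A',B'))$ from $\mathcal F_0$ satisfy $A\cap B'=0$. In all, there are at least $N^2/\kappa$ complementary pairs $(A,B')$. So (F3) gives
$$\mu^2-q^{-n/2}[d-1]\mu\le\langle f,\mathsf Tg\rangle\le\kappa\mu^2/2.$$
Therefore
$$|\mathcal F_0|\le\frac{2}{2-\kappa}Nq^{-n/2}[d-1]\le\frac{2\kappa}{2-\kappa}q^{-3/2}ru\le0.58\,ru/q.$$
Finally, $2\cdot\frac87+2\cdot2.45+0.58<7.8$. ∎

## 4. Point sets that meet almost all $d$-spaces

Let $X$ be a set of $xm$ points, where $x\le1$. Let $\alpha$ be the proportion of $d$-spaces that contain no point of $X$. Let $C\subseteq V$ consist of $0$ and all vectors spanning points of $X$. Define
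$$D(v)=\frac{|\{c\in C:c+v\notin C\}|}{|C|},\qquad \eta=\frac1{|C|}\sum_{v\in C}D(v).$$

**Lemma 5.** We have $\alpha\ge\prod_{j\ge0}(1-xq^{-j})$, and
$$\alpha\ge\frac{1-x}\kappa+\frac{q-1}{2\kappa^2q(q+1)}\,x^2\eta.$$

*Proof.* Build a uniform $d$-space one dimension at a time. Suppose the current subspace has dimension $d-1-j$ and misses $X$. Its quotient has $[d+2+j]\ge q^jm$ points, so the next subspace meets $X$ with probability at most $xq^{-j}$. This proves the first bound.

Let $T$ be the $(d-1)$-space in this process, and let $\mathcal E$ be the event that $T$ misses $X$. The same argument gives $\Pr(\mathcal E)\ge1/\kappa$, and $\Pr(\mathcal E\mid R\subseteq T)\ge1/\kappa$ for each point $R\notin X$. On $\mathcal E$, write $|X|-\ell(T)$ for the size of the image of $X$ in $V/T$. Since $V/T$ has $m$ points,
$$\alpha=(1-x)\Pr(\mathcal E)+\mathbb E[1_{\mathcal E}\,\ell(T)]/m. \tag{1}$$

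Fix $P=\langle v\rangle\in X$. The vectors $c+v\notin C$ with $c\in C$ span at least $D(v)|X|$ distinct points. Choose $\lceil D(v)|X|\rceil$ of these points, and let $Z_P$ be the number of chosen points in $T$.

If $\mathcal E$ holds and $Z_P>0$, then $P$ has the same image in $V/T$ as another point of $X$. So on $\mathcal E$ we have $\ell(T)\ge\frac12|\{P:Z_P>0\}|$.

Since $\frac1{q+1}\le m[d-1]/[n]\le\frac1{q-1}$, we have
$$\frac{xD(v)}{q+1}\le\mathbb EZ_P\le\frac1{q-1}.$$
The events that two distinct points lie in $T$ are negatively correlated. Hence $\mathbb EZ_P^2\le\mathbb EZ_P+(\mathbb EZ_P)^2\le\frac q{q-1}\mathbb EZ_P$. Also $\mathbb E[1_{\mathcal E}Z_P]\ge\mathbb EZ_P/\kappa$. By Cauchy–Schwarz,
$$\Pr(\mathcal E,\ Z_P>0)\ge\frac{q-1}{\kappa^2q}\cdot\frac{xD(v)}{q+1}.$$
Sum over $P\in X$ and substitute in (1), noting that the mean of $D$ on $C\setminus\{0\}$ is at least $\eta$. ∎

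The next lemma is a version of the familiar fact that a set almost closed under addition is close to a subgroup (compare Fournier [7]).

**Lemma 6.** If $\eta<1/9$ and $x\ge3/5$, then some $(d+2)$-space $S$ has at most $\frac32\eta\,q^{d+2}/(q-1)$ points outside $X$.

*Proof.* The function $D$ is subadditive and invariant under nonzero scalars. Counting pairs in $C$ gives $\sum_{v\in V}(1-D(v))=|C|$. Hence
$$\sum_{v\notin C}(1-D(v))=\sum_{v\in C}D(v)=\eta|C|. \tag{2}$$
Fix $v$. Sum the inequality $1-D(v)\le(1-D(v+c))+D(c)$ over the $D(v)|C|$ vectors $c\in C$ with $v+c\notin C$. By (2),
$$D(v)(1-D(v))\le2\eta<2/9.$$
So $D$ takes no value in $[1/3,2/3]$. It follows that $S=\{v:D(v)<1/3\}$ is a subspace.

By (2), each of $S\setminus C$ and $C\setminus S$ has at most $\frac32\eta|C|$ vectors. Since $xq^{d+2}\le|C|\le q^{d+2}$, we get $\frac12q^{d+2}<|S|<\frac76q^{d+2}$. Thus $\dim S=d+2$, and the bound follows. ∎

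## 5. Counting near a $(d+2)$-space

**Proposition 7.** Let at most $m-q$ independent sets cover $\Gamma$. Suppose that each set either has at most $\varepsilon ru$ flags, or is assigned a *base*: a point or hyperplane relative to which it has at most $\varepsilon'u$ stray flags.

Let $S$ be a $(d+2)$-space, and let $W$ be the set of its points that are not bases. If $w=|W|=q+t$ with $t\ge1$ and $w\le\max(q^2,q^{d-1})$, then
$$tr\le\binom{w-1}2+\frac{w(w-1)}q+\varepsilon'm+tr\max\{\varepsilon,\ (w+\kappa q)q^{-d}\}. \tag{3}$$

*Proof.* As in [5, 6], we count flags whose $d$-space meets $S$ in a point of $W$. Here, however, we use only one such point on each line.

For each line $L$ of $S$ that meets $W$, choose a point $P_L\in L\cap W$. Let $\mathcal M$ be the set of flags with $A\cap S=P_L$ and $B\cap S=L$ for some such $L$. In that case $B=A+L$, so each line contributes $u$ flags. These flags involve $q^{d(d-1)}$ spaces $B$, each occurring $q^{d-1}$ times. Every point of $S$ is on $r$ lines of $S$, so
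$$wr-\tbinom w2\le|\mathcal M|/u\le wr. \tag{4}$$

For each point $Q\in S\setminus W$, choose one set $\mathcal F_Q$ with base $Q$. The pencil of $Q$ misses $\mathcal M$.

**Claim.** The special flags of the sets $\mathcal F_Q$ cover at most $\big(m-w+w(w-1)/q\big)u$ flags of $\mathcal M$.

*Case $d\ge3$.* Fix $Q$ and put $K=q^{d-1}$. Let $L_1,\dots,L_j$ be the lines joining $Q$ to points of $W$, so $j\le w\le K$. Let $f_i$ be the proportion of spaces $B$ with $B\cap S=L_i$ that occur in special flags of $\mathcal F_Q$. It suffices to show that $F=\sum f_i\le1$.

Fix a complement $E$ of $S$. By taking graphs of maps, identify the spaces $B$ having $B\cap S=L_i$ with $\operatorname{Hom}(E,S/L_i)$. For $i\ne k$, reduce the maps belonging to $L_i$ and to $L_k$ to
$$G=\operatorname{Hom}(E,S/(L_i+L_k)),$$
the additive group of square matrices of order $d-1$. Two spaces, one for each line, meet exactly in $Q$ when their reductions differ by an invertible matrix.

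Let $F_i,F_k:G\to[0,1]$ give the proportion of each fibre that occurs in special flags of $\mathcal F_Q$. Their means are $f_i$ and $f_k$. By Lemma 4, $F_i(\varphi)F_k(\varphi+g)=0$ whenever $g$ is invertible.

A nontrivial character of $G$ has mean of modulus at most $1/(K-1)$ on the invertible matrices. To see this, choose a column on which the character is nontrivial, and condition on the other columns. The conditional mean is zero unless they span one particular hyperplane. That event has probability $1/[d-1]$, and the conditional mean then has modulus $1/(q-1)$.

Fourier expansion now gives
$$f_if_k\le\frac{\sqrt{\operatorname{Var}F_i\operatorname{Var}F_k}}{K-1}\le\frac{f_i(1-f_i)+f_k(1-f_k)}{2(K-1)}.$$
Sum over ordered pairs $i\ne k$ and use $j\le K$. This gives $F^2-\sum f_i^2\le F-\sum f_i^2$, so $F\le1$.

*Case $d=2$.* We count planes $B$ occurring in $\mathcal M$; here $q^2$ planes account for $u$ flags. The special planes of $\mathcal F_Q$ give pairwise intersecting lines in $V/Q$. So they all contain a line $\ell$ through $Q$, or they all lie in a hyperplane $H$ through $Q$. Fix one such $\ell$ or $H$ for each $Q$.

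If $\ell\subset S$, at most $q^2$ of these planes occur in $\mathcal M$. If $\ell\not\subset S$, each plane that occurs is $\ell+P$ with $P\in W$, giving at most $w\le q^2$ planes. If $H=S$, none occurs.

Otherwise $\pi=H\cap S$ is a plane, and each line of $\pi$ lies in $q$ other planes of $H$. Call $\pi$ *rich* if it contains more than $q$ points of $W$. If $\pi$ is not rich, we again get at most $q^2$ planes.

If $\pi$ is rich, consider together the $j$ points $Q$ that use the same $H$. They lie on at most $qj+1$ lines of $\pi$, so they give at most $q^2j+q$ planes. Each $\pi$ lies in $q$ hyperplanes other than $S$. So the total excess over $q^2$ planes per point is at most $q^2$ planes per rich plane. Counting pairs of points of $W$ shows that there are at most $(q+1)\binom w2/\binom{q+1}2=w(w-1)/q$ rich planes. This proves the Claim.

At most $t$ sets of the cover were not chosen. Consider one that has a base.

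* If the base is a point of $S$ or a hyperplane containing $S$, its pencil misses $\mathcal M$.
* If the base is a point outside $S$, its pencil contains $q^{-d-1}|\mathcal M|$ flags of $\mathcal M$.
* If the base is a hyperplane $H\not\supseteq S$, then at most $w[d]$ of our lines lie in $H$. Each contributes $q^{1-d}u$ flags to the pencil.

In each case the pencil contains at most $wq^{-d}ru$ flags of $\mathcal M$. By Lemma 4, the set has at most $(w+\kappa q)q^{-d}ru$ non-stray flags in $\mathcal M$.

All sets with a base together have at most $\varepsilon'mu$ stray flags. Combining these bounds with (4) and the Claim gives
$$wr-\tbinom w2\le m-w+\tfrac{w(w-1)}q+\varepsilon'm+tr\max\{\varepsilon,(w+\kappa q)q^{-d}\}.$$
Since $m=qr+1$, this is (3). ∎

## 6. Proof of Theorems 1(a) and 2

Let $q\ge16$, and cover $\Gamma$ by at most $m-q$ independent sets. Assign a centre to each set that has one. By Theorem 3, every other set has at most $0.49ru$ flags.

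Let $X$ be the set of points and $Y$ the set of hyperplanes assigned as centres. Write $|X|=xm$ and $|Y|=ym$. By duality we may assume $y\le x$. Select one set for each member of $X\cup Y$, and let $zm$ be the number of unselected sets. Put
$$\delta=1-x,\qquad\gamma=q/m\le q^{-d},\qquad\sigma=ms/N.$$
Then $y+z+\gamma\le\delta$. Since $s/N=[d][d+1]/([2d][n])\le q^{-2d}$, we have
$$\sigma\le\tfrac1{15},\qquad\sigma/q\le(\tfrac{16}{15})^2\gamma.$$
Define $\alpha$ and $\eta$ from $X$ as in Section 4.

**Step 1: $X$ meets almost all $d$-spaces.** Let $\mathcal A$ consist of the $d$-spaces that miss $X$ and occur in no special flag of a selected set with centre in $Y$. Let $\mathcal B$ consist of the $(d+1)$-spaces that lie in no member of $Y$ and occur in no special flag of a selected set with centre in $X$. Write $a=|\mathcal A|/N$ and $b=|\mathcal B|/N$.

A hyperplane contains a proportion $[d]/[n]\le q^{-d-1}$ of the $(d+1)$-spaces. Together with Lemma 4, this gives
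$$a\ge\alpha-\sigma y,\qquad 1-b\le\tfrac{16}{15}y+\sigma x\le\tfrac1{15}+y. \tag{5}$$

No flag with $A\in\mathcal A$ and $B\in\mathcal B$ lies in a selected set. Each unselected set contains at most $0.49ru$ such flags. Indeed, if it has a centre, these flags are special, and $\kappa qu\le0.49ru$. By (F1) and $mu\le N$,
$$ab\le0.49z+\sqrt{ab(1-b)/q}\le0.49z+\frac{ab}3+\frac{3(1-b)}{4q}.$$
Using (5), we get
$$ab\le0.735z+\frac{9(1-b)}{8q}\le0.735z+0.075y+1.28\gamma.$$
Also $\alpha(\frac{14}{15}-y)\le\alpha b\le ab+y/15$, and $z\le\delta-\gamma-y$. Therefore
$$\tfrac{14}{15}\alpha\le0.735\delta+0.545\gamma+(\alpha-0.59)y. \tag{6}$$
In the other direction, Lemma 5 gives
$$\alpha\ge\tfrac{14}{15}\delta+0.38\,x^2\eta/q. \tag{7}$$

Suppose $\alpha>0.59$. In (6), replace $y$ by its upper bound $1-\delta$. The right side is then increasing in $\delta$, and $\delta\le\frac{15}{14}\alpha$ by (7). So
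$$\tfrac{14}{15}\alpha\le0.7875\alpha+0.545\gamma+(\alpha-0.59)(1-\alpha)\le0.7875\alpha+0.046.$$
This forces $\alpha<0.32$, a contradiction.

Hence $\alpha\le0.59$, and (6) gives $\alpha\le0.79\delta+0.59\gamma$. Comparing with (7),
$$0.143\delta+0.38\,x^2\eta/q\le0.59\gamma.$$
So $\delta\le4.2\gamma$. Using also $\delta\ge\gamma$, we obtain
$$x\ge0.98,\qquad\alpha\le4q^{-d},\qquad\eta\le\tfrac54q^{1-d}<\tfrac19.$$

**Step 2: locating the subspace.** By Lemma 6, there is a $(d+2)$-space $S$ with $w\le2q^2$ points outside $X$. Since $|X|\le m$, at most $w\le q^{d+1}/8$ points of $X$ lie outside $S$.

For each point $P\in S\setminus X$, at least $\frac78u$ of the $d$-spaces with $A\cap S=P$ therefore miss $X$. Thus
$$\tfrac78wu\le\alpha N\le4\kappa qu,$$
and so $w\le5q$.

**Step 3: the exact count.** Suppose $w=q+t$ with $1\le t\le4q$. Then $(w+\kappa q)q^{-d}<0.49$. Proposition 7, with $\varepsilon=0.49$ and $\varepsilon'=0$, gives
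$$0.51\,t(q^2+q+1)\le\binom{w-1}2+\frac{w(w-1)}q.$$
At $t=1$ the right side is $(q^2+q+2)/2$. At $t=4q$ it is less than $12.5q^2+25q$. The inequality fails in both cases. The right side is convex in $t$, so it fails on the whole interval.

Hence $w\le q$, and at least $m-q$ points of $S$ are assigned centres. The cover therefore has exactly $m-q$ sets, and their centres are distinct points of $S$. With Section 2, this proves Theorems 1(a) and 2. ∎

## 7. Proof of Theorem 1(b)

Only finitely many $q$ remain, so we fix $q$ and let $d\to\infty$. Implied constants may depend on $q$ and other fixed parameters, but not on $d$. Sets of $ru$ flags and of $u$ flags have densities $\Theta(q^{-d})$ and $\Theta(q^{-2d})$, respectively.

### Large independent sets

**Proposition 8.** Fix $\varepsilon>0$. For all large $d$, every independent set $\mathcal F$ with more than $\varepsilon ru$ flags has at most $\varepsilon u$ stray flags relative to some point or hyperplane.

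*Proof.* Take a sequence of counterexamples with $d\to\infty$. We pass to subsequences freely.

**Step 1: $\mathcal F$ contains a proportion $\Omega(1)$ of some pencil.** We use a fourth moment argument in the spirit of work on expansion in Grassmann graphs [10].

Let $f$ be the indicator of $\lceil\varepsilon ru\rceil$ flags of $\mathcal F$. Its mean is $\mu=\Theta(q^{-d})$. Let $f_1$ be its $(n-1,1)$-component. By (F3),
$$0=\langle f,\mathsf Tf\rangle\ge\mu^2-q^{-n/2}\|f_1\|^2-q^{-2d}\mu.$$
So $\|f_1\|^2=\Omega(q^{-d})$.

Let $U_1$ be the space of functions $A\mapsto\sum_{v\in A}g(v)$, where $g:V\to\mathbb R$ is invariant under nonzero scalars, $g(0)=0$ and $\sum g=0$. Let $U_2$ be the dually defined space of functions of $B$. Both are copies of the module $(n-1,1)$, and they are distinct by (F1). By Young's rule this module has multiplicity two in the functions on flags. So $f_1=e_1+e_2$ with $e_i\in U_i$.

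Let $h_i$ be the orthogonal projection of $f$ onto $U_i$. Then $\|f_1\|^2=\langle h_1,e_1\rangle+\langle h_2,e_2\rangle$. By (F1), $\|f_1\|^2\ge(1-q^{-1/2})(\|e_1\|^2+\|e_2\|^2)$. Cauchy–Schwarz gives
$$\|h_1\|^2+\|h_2\|^2\ge(1-q^{-1/2})\|f_1\|^2.$$
By duality we may assume that $h=h_1$ satisfies $\|h\|^2=\Omega(q^{-d})$.

Write $h(A)=\sum_{v\in A}g(v)$. Expanding the square gives $\|h\|^2=\Theta(q^{-d})\sum g^2$. As $\|h\|^2\le\mu$, we get $\sum g^2=O(1)$.

Fix a nontrivial additive character $\psi$ of $\mathbb F_q$. For $\xi\in V^*$ put $\hat g(\xi)=\sum_vg(v)\psi(\xi(v))$. Let $v\ne0$ and $\xi\ne0$. The indicators of the events $v\in A$ and $A\subset\ker\xi$ lie in $\mathbb R\oplus U_1$; the second is an affine function of $|A\cap\ker\xi|$. Hence
$$\mathbb E[f\mid v\in A]-\mu=\mathbb E[h\mid v\in A]=(q-1)\Big(1-\frac{[d-1]}{[2d]}\Big)g(v),$$
$$\mathbb E[f\mid A\subset\ker\xi]-\mu=\mathbb E[h\mid A\subset\ker\xi]=\frac{q-1}{q(q^d+1)}\,\hat g(\xi).$$

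Suppose that all these conditional means of $f$ are uniformly $o(1)$. Then $\max|g|=o(1)$ and $\max|\hat g|=o(q^d)$. A uniform linear map $\Phi:\mathbb F_q^d\to V$ is injective with probability at least $1/2$, so
$$\mathbb Eh^4\le2\sum_{v_1,\dots,v_4\ne0}\mathbb E\prod_{i=1}^4g(\Phi v_i).$$
A term vanishes if some $v_i$ is outside the span of the other three. There are $O(q^{kd})$ quadruples of rank $k$, and the remaining terms are bounded as follows.

* *Rank 1.* The term is $q^{-n}\sum g^4=o(q^{-2d})$.
* *Rank 2.* No three of the vectors are proportional, so they split into two linearly independent pairs. By Cauchy–Schwarz, the term is at most $(q^{-n}\sum g^2)^2=O(q^{-4d})$.
* *Rank 3.* After rescaling, the unique relation is $v_1+\dots+v_4=0$. By Fourier inversion and Parseval, the term is $q^{-4n}\sum\hat g^4\le q^{-3n}\max|\hat g|^2\sum g^2=o(q^{-4d})$.

So $\mathbb Eh^4=o(q^{-d})$. By Hölder's inequality,
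$$\|h\|^2=\langle f,h\rangle\le\mu^{3/4}(\mathbb Eh^4)^{1/4}=o(q^{-d}),$$
a contradiction.

Hence $\mathcal F$ has $\Omega(ru)$ flags with $P\subset A$ for some point $P$, or with $A\subset H$ for some hyperplane $H$. In the second case only $o(ru)$ of these flags are special, by Lemma 4. A pencil has $\Theta(ru)$ flags, so Step 1 follows. Dualizing if necessary, assume that $\mathcal F$ contains a proportion at least $c>0$ of the pencil of a point $P$.

**Step 2: there are few stray flags.** Use bars for images in $\bar V=V/P$. Let $\Psi:\bar V\to\mathbb F_q^{d+1}$ be a uniform linear map, and let $\Psi_0$ consist of its first $d$ coordinates. With probability $1-o(1)$ the map $\Psi$ is onto. In that case $(\ker\Psi,\ker\Psi_0)$ lifts to a uniform flag in the pencil of $P$.

Let $(A_i,B_i)$ be stray flags of $\mathcal F$. The random flag is adjacent to $(A_i,B_i)$ exactly when the following event occurs:
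$$E_i:\qquad\Psi|_{\bar B_i}\text{ and }\Psi_0|_{\bar A_i}\text{ are bijective.}$$
So with probability at least $c-o(1)$, none of the $E_i$ occurs.

Let $I\subset\bar B_i$ have dimension at most $d/2$. With probability $1-o(1)$ the map $\Psi_0|_I$ is injective. Condition on any such value of $\Psi|_I$. Then $\Psi_0|_{\bar A_i}$ is bijective with probability
$$\prod_{k=1}^{d-\dim(I\cap\bar A_i)}(1-q^{-k})=1/\kappa+o(1).$$
In that case $\bar B_i\cap\ker\Psi_0$ is a point outside $I$, and the last coordinate of $\Psi$ is nonzero on it with probability $1-1/q$. So $E_i$ has conditional probability $p+o(1)$, where $p=(1-1/q)/\kappa$.

The restrictions of $\Psi$ to $\bar B_i$ and $\bar B_j$ are independent given its restriction to their intersection. Thus $\Pr(E_i)=p+o(1)$, and $\Pr(E_i\cap E_j)=p^2+o(1)$ whenever $\dim(\bar B_i\cap\bar B_j)\le d/2$.

Fix an integer $K>2/(pc)$. Suppose that $K$ stray flags of $\mathcal F$ satisfied this dimension bound pairwise. By Chebyshev's inequality, the probability that no $E_i$ occurs would be at most $1/(pK)+o(1)\le c/2+o(1)$, which is impossible.

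Now take a maximal collection satisfying the bound pairwise. It gives fewer than $K$ spaces $\bar B_i$ such that every stray flag of $\mathcal F$ has $\dim(\bar B\cap\bar B_i)\ge k:=\lceil d/2\rceil$ for some $i$. For a uniform flag with $P\not\subset B$, this has probability at most
$$K\tbinom{d+1}k_q^2\big/\tbinom{2d}k_q\le K\kappa^2q^{-k(k-2)}=o(q^{-2d}).$$
So $\mathcal F$ has $o(u)$ stray flags, a contradiction. ∎

### Mixing the two kinds of pencils

**Lemma 9.** Let $X$ be a set of points and $Y$ a set of hyperplanes, with $|X|/m\to x$ and $|Y|/m\to y$. Suppose $y\le x<1$ and $x+y\le1$. Then a proportion $\Omega(1)$ of the flags lies in none of the pencils of $X\cup Y$.

*Proof.* By enlarging $X$ and $Y$, we may assume $x+y=1$ and $0<y\le1/2$.

**The case $q\ge3$.** Put $\phi(x)=(1-x)(1-\frac x{q-1})$. By Lemma 5, a proportion at least $\phi(x)-o(1)$ of the $d$-spaces miss $X$. Dually, a proportion at least $\phi(y)-o(1)$ of the $(d+1)$-spaces lie in no member of $Y$. The assertion follows from (F1), because
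$$\frac{\phi(x)\phi(y)}{(1-\phi(x))(1-\phi(y))}=\frac{(q-1)(q-2)+xy}{q(q-1)+xy}>\frac{q-2}q\ge\frac1q.$$

**The case $q=2$.** Build a uniform chain of subspaces $T_j$ with $\dim T_j=d-1-j$, ending in $A=T_{-1}$ and $B=T_{-2}$. *Step $j$* chooses $T_{j-1}$ given $T_j$. For $j\ge0$, if $T_j$ misses $X$, then step $j$ hits $X$ with probability at most $2^{-j}|X|/m$.

Let $Y_j$ be the set of members of $Y$ that contain $T_j$. We want $A$ to miss $X$ and $Y_{-2}$ to be empty.

Fix $c>8y$. Call $T_j$ *good* if it misses $X$ and $|Y_j|\le c2^j$. For fixed $J$, the variable $|Y_J|$ has mean $(8y+o(1))2^J$, and its variance is at most its mean. Also $T_J$ meets $X$ with probability at most $2^{-J}$. So we can fix $J\ge2$ such that $T_J$ is good with probability at least $1/2$ for all large $d$.

Suppose that $T_j$ is good and that $k=c2^{j-1}$ is an integer. The members of $Y_j$ contain a uniform vector of $V/T_j$ pairwise independently, each with probability $1/2$. The number that do so has mean at most $k$ and variance at most $k/2$. By Cantelli's inequality, it is at most $k$ with probability at least $2/(k+2)$. So $T_{j-1}$ is good with probability at least $2/(k+2)-x2^{-j}-o(1)$. This is $\Omega(1)$ provided
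$$x(c+2^{2-j})<4. \tag{8}$$

For the last steps, identify hyperplanes with nonzero linear forms. Call a set of forms *safe* if no subset of odd size sums to zero. Equivalently, some vector makes all of them equal to 1. Subsets of safe sets are safe. If $Y_{-1}$ is safe and has at most five members, then $Y_{-2}$ is empty with probability at least $2^{-5}$. We also have
$$\Pr(Y_{j-1}\text{ is unsafe}\mid T_j)\le\begin{cases}1/4&\text{if }|Y_j|\le4,\\3/8&\text{if }|Y_j|=5.\end{cases} \tag{9}$$
Indeed, two zero-sum triples share at most one form. So four forms contain at most one such triple, and it survives the step with probability at most $1/4$. Five forms contain at most two, and two such triples share a form, giving the bound $\frac14+\frac14-\frac18$. The event that all five forms survive has probability at most $1/8$, and it is contained in the event that any given triple survives. This proves (9).

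*Suppose $y<5/16$.* Take $c=5/2$. Then (8) holds for $j\ge2$, so with probability $\Omega(1)$ the space $T_1$ misses $X$ and $|Y_1|\le5$. By (9), step 1 avoids $X$ and makes $Y_0$ safe with probability at least $5/8-1/2$. Step 0 then avoids $X$ with probability at least $1-x-o(1)$.

*Suppose $y\ge5/16$.* Take $c=\lfloor8y\rfloor+1$. Then $c$ is 3, 4 or 5, and $x$ is at most $11/16$, $5/8$ or $1/2$, respectively. So (8) holds for $j\ge1$, and with probability $\Omega(1)$ the space $T_0$ misses $X$ and $|Y_0|\le c$. By (9), step 0 avoids $X$ and makes $Y_{-1}$ safe with probability at least $1/16-o(1)$.

In both cases we obtain a flag outside all the pencils with probability $\Omega(1)$. ∎

### Conclusion of the proof

Suppose that, for infinitely many $d$, the graph $\Gamma$ is covered by fewer than $m-q$ independent sets. By Proposition 8 there is $\varepsilon=\varepsilon(d)\to0$ such that each set either has at most $\varepsilon ru$ flags, or can be assigned a base with at most $\varepsilon u$ stray flags.

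Let $X$ and $Y$ be the sets of point bases and hyperplane bases. After dualizing and passing to a subsequence, we have $|X|/m\to x$ and $|Y|/m\to y$, with $y\le x$ and $x+y\le1$.

By Lemma 4, the number of flags outside the pencils of $X\cup Y$ is at most
$$m(\varepsilon ru+\kappa qu+\varepsilon u)=o(Nr).$$
Lemma 9 therefore forces $x=1$ and $y=0$. The pencils of $Y$ then contain only $o(Nr)$ flags, so the proportion of $d$-spaces that miss $X$ is $o(1)$.

By Lemmas 5 and 6, some $(d+2)$-space has only $w=o(q^d)$ points outside $X$. Since $|X|<m-q$, we have $w=q+t$ with $t\ge1$. For large $d$ we also have $w\le q^{d-1}$, so Proposition 7 applies with $\varepsilon'=\varepsilon$.

Now $w^2\le(q+1)tw=o(tr)$ and $\varepsilon m=o(r)$, and the maximum in (3) is $o(1)$. So the right side of (3) is $o(tr)$, a contradiction. This proves Theorem 1(b). ∎
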